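\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\xin}{\xi_{\mathrm{noise}}}
\newcommand{\xis}{\xi_{\mathrm{signal}}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\avg}{avg}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Universal optimality of regular sampling for Gaussian processes with completely monotone covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary Gaussian signal is observed in white noise at $N$ instants with a prescribed mean spacing. We ask how these instants should be placed. For every scalar signal with a completely monotone covariance, we prove that regular sampling asymptotically minimizes every convex function of the spectrum of the covariance matrix of the samples, among all deterministic or random sampling schemes. The class contains the Ornstein-Uhlenbeck process and its mixtures, the Mat\'ern processes of smoothness at most $1/2$, and processes with long memory. The result follows from an explicit inequality valid for every $N$ and every set of instants. For a smaller family of criteria, which includes the mutual information, it extends to vector signals, in particular to all reversible linear stochastic differential equations. Consequently, regular sampling maximizes the information rate at every signal to noise ratio (SNR). When the null hypothesis is the presence of the signal, regular sampling has the smallest Neyman-Pearson error exponent at every SNR. When the null hypothesis is noise and the signal is scalar, it has the largest exponent above an explicit SNR. The proof confines a generating function of the sample correlations to a disc and then applies Hopf's boundary lemma.
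\end{abstract}

\section{Introduction}
\label{sec-intro}

The performance of a detector or an estimator that works on samples of a random signal depends on where the samples are taken. In a sensor network deployed along a line, these positions are chosen by the designer or imposed by a random deployment. In both cases one would like to know whether irregularity helps or hurts.

We study this question in the following setting. Let $(X(t),\,t\in\RR)$ be a centered stationary Gaussian process with values in $\RR^d$ and covariance $k(t)=\EE[X(t)X(0)^\T]$. It is sampled at known instants $T_1\le\dots\le T_N$, with \emph{holding times} $I_n=T_n-T_{n-1}$. The observations are either $Y_n=V_n$ (\emph{noise hypothesis}) or $Y_n=\sqrt\gamma\,X(T_n)+V_n$ (\emph{signal hypothesis}). Here the $V_n$ are i.i.d.\ ${\cal N}(0,1_d)$, $\gamma>0$ sets the SNR, and the signal, the noise and the instants are independent. Write
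\[
R_N=\big[k(T_n-T_l)\big]_{1\le n,l\le N}.
\]
Many figures of merit have the form $N^{-1}\tr f(R_N)$. Examples are the mutual information between the signal and the observations, the mean square error on the sampled values, and the Kullback-Leibler divergences between the two hypotheses.

These divergences govern detection. Following \cite{hmr}, we speak of the H0-Noise test or the H0-Signal test according to which hypothesis is the null. Let $\beta_N(\varepsilon)$ be the least Type II error probability of a test whose false alarm probability is at most $\varepsilon\in(0,1)$. We use the following form of Stein's lemma.

\begin{theorem}[\cite{chen}; see also {\cite[Th.~1]{hmr}}]
\label{th-stein}
Let $f_{0,N}$ and $f_{1,N}$ be the densities of the data under the null and the alternative. If $N^{-1}\log(f_{0,N}/f_{1,N})$ converges in probability under the null to a real number $\xi$, then $-N^{-1}\log\beta_N(\varepsilon)\to\xi$ for all $\varepsilon\in(0,1)$.
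\end{theorem}

Hachem, Moulines and Roueff \cite{hmr} obtained the \emph{error exponents} $\xi$ of both tests when the signal is the output of a linear stochastic differential equation (SDE) and the holding times are i.i.d. Their stated motivation is the optimization of the sampling process. Their formulas involve the invariant law of a random Riccati recursion, and they compare sampling schemes by simulation. They observe that Poisson sampling beats regular sampling in the H0-Signal test at every SNR they consider. In the H0-Noise test it wins at low SNR and loses at high SNR.

We prove an extremal property of regular sampling that accounts for these patterns whenever $k$ is completely monotone. The comparison is with all sampling schemes of the same mean spacing, and neither a Markov signal nor independent holding times are required. For scalar signals it says that \emph{irregularity can only spread the spectrum of $R_N$}, in the sense of the convex order.

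The closest earlier works on detection are \cite{stp06,szt08,mt08,hmr}. Sung, Tong and Poor \cite{stp06} treat the regularly sampled Ornstein-Uhlenbeck process. Periodic and clustered patterns are compared in \cite{szt08}, and renewal sampling without noise is treated in \cite{mt08}. In experimental design, equidistant points are known to be optimal for several criteria when an Ornstein-Uhlenbeck process is observed \emph{without noise} \cite{baz,sb,dmk}. These criteria reduce to sums of functions of one holding time, a structure that is lost with noise or with a non-Markov signal. Evenly spaced sampling is also optimal in certain state feedback problems \cite{ah}. Chen, Goldsmith and Eldar \cite{cge} show that irregular sampling does not increase channel capacity when one may filter the signal freely before sampling it. No such filter is allowed here.

Our result is also related to energy minimization. On the line, equal spacing minimizes the pair energy of convex decreasing potentials \cite{vent}, and of potentials that are completely monotone in the squared distance \cite{ck}. We borrow the term \emph{universal optimality} from \cite{ck}. Among spectral criteria, only the quadratic one, $\tr R_N^2$, is a pair energy. Exner \cite{exner} proved by convexity of the pair energy that equally spaced points minimize the \emph{largest} eigenvalue of the periodized exponential kernel matrix. To our knowledge, a comparison of the whole spectrum has not appeared before.

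Section~\ref{sec-results} states the results and Section~\ref{sec-proofs} proves them. Section~\ref{sec-discussion} treats particular cases and describes what remains open. Section~\ref{sec-numerical} gives a numerical example. Auxiliary proofs are in the appendix.

\section{The Spectral Inequality and the Error Exponents}
\label{sec-results}

Inequalities between symmetric matrices refer to the positive semidefinite order. The following assumption is in force unless stated otherwise.

\begin{assumption}
\label{ass-cm}
The covariance is completely monotone and vanishes at infinity. That is,
\begin{equation}
\label{eq-cm}
k(t)=\int_{(0,\infty)}\rme^{-a|t|}\,M(\rmd a),
\end{equation}
where $M\neq0$ is a finite measure with values in the real symmetric nonnegative $d\times d$ matrices.
\end{assumption}

We write $M(\rmd a)=M_a\,m(\rmd a)$ with $m=\tr M$, so that $M_a\ge0$ and $\tr M_a=1$. Scalar examples are $\exp(-|t|^\alpha)$ and $(1+|t|^\alpha)^{-\beta}$ for $0<\alpha\le1$ and $\beta>0$, and the Mat\'ern covariances of smoothness at most $1/2$. Vector examples are given in Section~\ref{sec-discussion}.

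For a function $\varphi$ on $(0,\pi)$, put $\langle\varphi\rangle=\pi^{-1}\int_0^\pi\varphi(\omega)\,\rmd\omega$. For $u\in(0,1]$, consider the Poisson kernel
\begin{equation}
\label{eq-poisson}
p_u(\omega)=\frac{u}{u^2\cos^2(\omega/2)+\sin^2(\omega/2)}=\sum_{n\in\mathbb Z}\Big(\frac{1-u}{1+u}\Big)^{|n|}\rme^{\rmi n\omega}.
\end{equation}
A \emph{profile} is a Borel function $u:(0,\infty)\to(0,1]$. To a profile and a function $f$ we associate
\[
\sigma_u(\omega)=\int p_{u(a)}(\omega)\,M(\rmd a),\qquad
\Phi_f(u)=\langle\tr f(\sigma_u)\rangle .
\]
The matrix function $\sigma_u$ is continuous and nonincreasing on $(0,\pi]$, and $\langle\sigma_u\rangle=k(0)$. For $h>0$, the profile
\[
u_h(a)=\tanh(ah/2)
\]
gives $\sigma_h:=\sigma_{u_h}=\sum_n k(nh)\rme^{\rmi n\omega}$. This is the spectral density of the signal sampled regularly with spacing $h$.

Let $\cF_d$ be the set of functions $f\in C^1[0,\infty)$ such that $f'$ is bounded and $f'(P)\ge f'(P')$ for all $d\times d$ matrices $P\ge P'\ge0$. These functions are convex, and $\cF_1$ consists of \emph{all} convex $C^1$ functions with bounded derivative. For every $d$ and every $y>0$, the function $-\log(y+\lambda)$ belongs to $\cF_d$.

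Our main inequality involves no limit and no assumption on the instants.

\begin{theorem}
\label{th-finite}
For $N\ge1$ and $T_1\le\dots\le T_N$, define the profile
\begin{equation}
\label{eq-uN}
\hat u_N(a)=\frac1N\Big(1+\sum_{n=2}^N\tanh\frac{aI_n}{2}\Big).
\end{equation}
Then, for every $f\in\cF_d$,
\begin{equation}
\label{eq-main}
\frac1N\tr f(R_N)\ \ge\ \Phi_f(\hat u_N).
\end{equation}
If $d=1$, this holds for every continuous convex function $f$ on $[0,\infty)$.
\end{theorem}

The bound is asymptotically sharp, and essentially only regular sampling attains the resulting optimum.

\begin{theorem}[Universal optimality]
\label{th-universal}
Let $h>0$ and $f\in\cF_d$. For each $N$, choose instants $T_1\le\dots\le T_N$, which may depend on $N$, such that
\begin{equation}
\label{eq-span}
\limsup_{N\to\infty}\,(T_N-T_1)/N\le h .
\end{equation}
\begin{enumerate}[(a)]
\item We have $\liminf_N N^{-1}\tr f(R_N)\ge\Phi_f(u_h)$. For $T_n=nh$, the sequence converges to $\Phi_f(u_h)$.
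\item If $f$ is strictly convex and $N^{-1}\tr f(R_N)\to\Phi_f(u_h)$, then the empirical distribution of $I_2,\dots,I_N$ converges weakly to $\delta_h$.
\end{enumerate}
\end{theorem}

Take $f(\lambda)=-\log(1+\gamma\lambda)$. Then, in every dimension $d$ and at every SNR, regular sampling asymptotically maximizes the mutual information per sample $(2N)^{-1}\log\det(1_{Nd}+\gamma R_N)$.

We now turn to random sampling. The next assumption covers the renewal processes of \cite{hmr} with finite mean.

\begin{assumption}
\label{ass-erg}
$T_n=I_1+\dots+I_n$, where $(I_n)$ is a stationary ergodic sequence of nonnegative random variables with marginal law $\tau$ and mean $h\in(0,\infty)$.
\end{assumption}

Put $u_\tau(a)=\int\tanh(ax/2)\,\tau(\rmd x)$ and $\sigma_\tau=\sigma_{u_\tau}$. Also put
\[
g(\lambda)=\log(1+\lambda)-\frac{\lambda}{1+\lambda}.
\]
The following proposition serves only to define the quantities that we compare. Its proof uses standard arguments and is given in Appendix~\ref{anx-limit}.

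\begin{proposition}
\label{prop-limit}
Under Assumption~\ref{ass-erg}, there is a deterministic measure $\nu$ on $[0,\infty)$, of mass $d$ and first moment $\tr k(0)$, such that $N^{-1}\tr f(R_N)\to\int f\,\rmd\nu$ a.s.\ for every continuous $f$ of at most linear growth. The error exponents of the H0-Noise and H0-Signal tests exist and equal
\[
\xin=\frac12\int g(\gamma\lambda)\,\nu(\rmd\lambda),\qquad
\xis=\frac12\int\big[\gamma\lambda-\log(1+\gamma\lambda)\big]\,\nu(\rmd\lambda).
\]
\end{proposition}

Denote by $\xin^\reg$ and $\xis^\reg$ the exponents for $T_n=nh$. Let $\lambda_*\approx2.163$ be the unique positive root of $g(\lambda)=\lambda g'(\lambda)$.

\begin{theorem}
\label{th-tests}
Let Assumption~\ref{ass-erg} hold with $\tau\ne\delta_h$. For every $f\in\cF_d$,
\begin{equation}
\label{eq-order}
\int f\,\rmd\nu\ \ge\ \Phi_f(u_\tau)\ \ge\ \Phi_f(u_h),
\end{equation}
and the second inequality is strict if $f$ is strictly convex. Moreover:
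\begin{enumerate}[(a)]
\item For every $d$ and every $\gamma>0$,
\[
\xis\ \ge\ \tfrac12\big\langle\gamma\tr\sigma_\tau-\log\det(1_d+\gamma\sigma_\tau)\big\rangle\ >\ \xis^\reg .
\]
\item If $d=1$ and $\gamma\,\sigma_h(\pi)\ge\lambda_*$, then $\xin<\xin^\reg$. Under the same condition, all deterministic instants that obey \eqref{eq-span} satisfy $\limsup_N-N^{-1}\log\beta_N(\varepsilon)\le\xin^\reg$ in the H0-Noise test.
\item Let $d$ be arbitrary. If $k(0)$ is invertible, then $\xin<\xin^\reg$ for all sufficiently large $\gamma$. If $\sum_n\|k(nh)\|^2<\infty$, then $\xin>\xin^\reg$ for all sufficiently small $\gamma$.
\end{enumerate}
\end{theorem}

The threshold in (b) is the same for all competing schemes. Those in (c) may depend on the scheme.

Our last result compares two irregular schemes. Recall that $\tau\le_{\rm cx}\tau'$ means $\int\varphi\,\rmd\tau\le\int\varphi\,\rmd\tau'$ for all convex $\varphi$.

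\begin{theorem}
\label{th-concave}
Let $d=1$. Then $\log\det(1_N+\gamma R_N)$ is a concave function of $(I_2,\dots,I_N)\in[0,\infty)^{N-1}$. Consequently, for i.i.d.\ holding times with mean $h$, $\xis$ is nondecreasing in $\tau$ for the order $\le_{\rm cx}$.
\end{theorem}

In particular, placing $N$ sensors in an interval so as to maximize the mutual information is a concave maximization problem over a simplex.

\section{Proofs}
\label{sec-proofs}

We test $R_N$ against sinusoids in the \emph{index} $n$, as in the classical theory of Toeplitz forms. These test vectors do not depend on $a$, so the mixture \eqref{eq-cm} can be treated one exponential at a time. For a single exponential we then need the following fact: at every cutoff frequency, the sequence of samples has at least as much low frequency power as a certain regularly sampled sequence. This is Lemma~\ref{lm-key}, the heart of the paper.

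Fix $a>0$ and write $u=\hat u_N(a)$. Put $\rho_1=0$ and $\rho_n=\rme^{-aI_n}$ for $2\le n\le N$. Let $\avg$ denote the arithmetic mean over $n=1,\dots,N$. Then \eqref{eq-uN} reads
\begin{equation}
\label{eq-u}
u=\avg\frac{1-\rho_n}{1+\rho_n}.
\end{equation}
With $r=(1-u)/(1+u)\in[0,1)$, define
\[
G(\zeta)=1+\frac2N\sum_{1\le l<n\le N}\rho_{l+1}\cdots\rho_n\,\zeta^{n-l},\qquad
G_0(\zeta)=\frac{1+r\zeta}{1-r\zeta}.
\]
Both functions are analytic in a neighborhood of the closed unit disc, have real Taylor coefficients, and equal $1$ at the origin. On the unit circle, $\re G_0(\rme^{\rmi\omega})=p_u(\omega)$, while
\begin{equation}
\label{eq-sa}
s_a(\omega):=\re G(\rme^{\rmi\omega})=\frac1N\sum_{n,l=1}^N\rme^{-a|T_n-T_l|}\,\rme^{\rmi(n-l)\omega}\ \ge0 .
\end{equation}

\begin{lemma}
\label{lm-disc}
Let $\omega\in(0,\pi)$ and $\zeta=\rme^{\rmi\omega}$. If $\re G(\zeta)=\re G_0(\zeta)$, then $\im G(\zeta)\ge\im G_0(\zeta)$.
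\end{lemma}

\begin{IEEEproof}
Put $y_n=\sum_{l=1}^n\rho_{l+1}\cdots\rho_n\,\zeta^{n-l}$ for $1\le n\le N$, an empty product being $1$, and put $y_0=y_N$. Since $\rho_1=0$, we have
\[
\rho_n\,y_{n-1}=\bar\zeta\,(y_n-1),\qquad 1\le n\le N .
\]
Also $\avg y_n=(1+G)/2$, where $G=G(\zeta)$. The convention $y_0=y_N$ gives $\avg y_{n-1}=\avg y_n$ and $\avg|y_{n-1}|^2=\avg|y_n|^2$. Write $c=\cos(\omega/2)$ and $s=\sin(\omega/2)$. Then
\begin{align*}
\avg\,(1-\rho_n^2)\,|y_{n-1}|^2&=\avg\big(|y_n|^2-|y_n-1|^2\big)=\re G,\\
\avg\,(1-\rho_n)\,y_{n-1}&=\frac{1+G}{2}-\bar\zeta\,\frac{G-1}{2}=\rme^{-\rmi\omega/2}\,(c+\rmi sG).
\end{align*}
The Cauchy-Schwarz inequality and \eqref{eq-u} yield $|c+\rmi sG|^2\le u\re G$, that is,
\begin{equation}
\label{eq-disc}
(c-s\im G)^2\ \le\ u\re G-s^2(\re G)^2 .
\end{equation}
Next, $G_0(\zeta)=(c-\rmi us)/(uc-\rmi s)$. With $\Delta=u^2c^2+s^2$, this gives
\[
\re G_0=\frac u\Delta,\qquad c-s\im G_0=\frac{cu^2}{\Delta}>0 .
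\]
Hence $G_0$ satisfies \eqref{eq-disc} with equality, both sides being $c^2u^4/\Delta^2$. If $\re G=\re G_0$, it follows that $|c-s\im G|\le c-s\im G_0$. Since $s>0$, this implies $\im G\ge\im G_0$.
\end{IEEEproof}

The next step derives an integrated inequality from a maximum principle in a half disc. Baernstein's star function \cite{baer} is used in a similar spirit.

\begin{lemma}
\label{lm-key}
For every $\theta\in[0,\pi]$,
\[
\int_0^\theta s_a(\omega)\,\rmd\omega\ \ge\ \int_0^\theta p_{\hat u_N(a)}(\omega)\,\rmd\omega ,
\]
with equality at $\theta=\pi$.
\end{lemma}

\begin{IEEEproof}
The function
\[
H(\zeta)=\im\int_0^\zeta\frac{G(z)-G_0(z)}{z}\,\rmd z
\]
is harmonic near the closed unit disc and vanishes on $[-1,1]$. In polar coordinates $\zeta=\varrho\rme^{\rmi\theta}$, its derivatives at $\varrho=1$ are
\[
\partial_\theta H=\re(G-G_0),\qquad \partial_\varrho H=\im(G-G_0).
\]
Thus $H(\rme^{\rmi\theta})=\int_0^\theta(s_a-p_u)\,\rmd\omega$, and this vanishes at $\theta=\pi$.

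Suppose that the minimum of $H$ over the closed upper half disc is negative. Then $H$ is not constant. By the strong minimum principle, the minimum is attained only on the open upper arc, say at $\zeta_0$. The tangential derivative vanishes there, so $\re G(\zeta_0)=\re G_0(\zeta_0)$. By Hopf's lemma \cite[Lemma~3.4]{gt}, the outward normal derivative of a nonconstant harmonic function at such a boundary minimum is strictly negative. Hence $\im G(\zeta_0)<\im G_0(\zeta_0)$, which contradicts Lemma~\ref{lm-disc}. Therefore $H\ge0$ on the upper arc.
\end{IEEEproof}

We pass from integrated inequalities to convex functions by a matrix version of the Hardy-Littlewood-P\'olya argument \cite{bhatia}. For nonnegative matrices $P$ and $P'$, let
\[
B_f(P,P')=\tr\big[f(P)-f(P')-f'(P')(P-P')\big].
\]
If $(\alpha_i,x_i)$ and $(\alpha'_j,x'_j)$ are their eigenvalues and orthonormal eigenvectors, then
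\[
B_f(P,P')=\sum_{i,j}|x_i^\T x'_j|^2\,\big[f(\alpha_i)-f(\alpha_j')-f'(\alpha_j')(\alpha_i-\alpha'_j)\big].
\]
So $B_f\ge0$ for convex $f$, and $B_f(P,P')>0$ if $f$ is strictly convex and $P\ne P'$.

\begin{lemma}
\label{lm-compare}
Let $u$ be a profile, and let $q_a(\omega)\ge0$ be jointly measurable. Suppose that for each $a$ the function $H_a(\theta)=\int_0^\theta(q_a-p_{u(a)})\,\rmd\omega$ is nonnegative on $[0,\pi]$ and vanishes at $\pi$. Put $q=\int q_a\,M(\rmd a)$. Then, for $f\in\cF_d$,
\[
\langle\tr f(q)\rangle\ \ge\ \Phi_f(u)+\langle B_f(q,\sigma_u)\rangle .
\]
\end{lemma}

\begin{IEEEproof}
We must show that $\langle\tr[f'(\sigma_u)(q-\sigma_u)]\rangle\ge0$. Put $\varphi_a(\omega)=\tr[M_a f'(\sigma_u(\omega))]$. This function is bounded by $\sup|f'|$. It is nonincreasing, because $\sigma_u$ is nonincreasing, $f\in\cF_d$ and $M_a\ge0$. Fubini's theorem and an integration by parts give
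\[
\int_0^\pi\tr[f'(\sigma_u)(q-\sigma_u)]\,\rmd\omega
=\int m(\rmd a)\int_0^\pi\varphi_a\,\rmd H_a
=-\int m(\rmd a)\int_{(0,\pi)}H_a\,\rmd\varphi_a\ \ge0 .
\]
\end{IEEEproof}

\begin{lemma}
\label{lm-profile}
Let $f\in\cF_d$, and let $u$, $v$, $v_1,v_2,\dots$ be profiles.
\begin{enumerate}[(a)]
\item If $u\le v$, then $\Phi_f(u)\ge\Phi_f(v)+\langle B_f(\sigma_u,\sigma_v)\rangle\ge\Phi_f(v)$.
\item If $u<v$ everywhere, then $\sigma_u\neq\sigma_v$ on an interval ending at $\pi$. In that case $\Phi_f(u)>\Phi_f(v)$ for strictly convex $f$.
\item If $v_N\to v$ pointwise, then $\Phi_f(v_N)\to\Phi_f(v)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For $0\le\theta<\pi$ and $x\in(0,1]$, we have $\int_0^\theta p_x\,\rmd\omega=2\arctan(\tan(\theta/2)/x)$, which is nonincreasing in $x$. So (a) follows from Lemma~\ref{lm-compare}.

For (b), note that $\tr(\sigma_v-\sigma_u)(\pi)=\int(v-u)\,\rmd m>0$ and use continuity at $\pi$.

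For (c), the quantity $\langle|p_{v_N(a)}-p_{v(a)}|\rangle$ is at most $2$ and tends to $0$ for each $a$. By dominated convergence, $\langle\|\sigma_{v_N}-\sigma_v\|_1\rangle\to0$, where $\|\cdot\|_1$ is the trace norm. We conclude with the bound $|\tr f(P)-\tr f(P')|\le\sup|f'|\,\|P-P'\|_1$.
\end{IEEEproof}

\subsection*{Proof of Theorem~\ref{th-finite}}

Let $U_\omega$ be the $Nd\times d$ isometry whose $n$th block is $N^{-1/2}\rme^{-\rmi n\omega}1_d$. By \eqref{eq-cm} and \eqref{eq-sa},
\[
q(\omega):=U_\omega^*R_NU_\omega=\int s_a(\omega)\,M(\rmd a),
\]
which is an even function of $\omega$. Jensen's inequality, applied to each eigenvector of $q(\omega)$, gives $\tr f(q(\omega))\le\tr[U_\omega^*f(R_N)U_\omega]$. The mean of $U_\omega U_\omega^*$ over $\omega\in(-\pi,\pi)$ is $N^{-1}1_{Nd}$. Therefore
\[
\frac1N\tr f(R_N)\ \ge\ \langle\tr f(q)\rangle .
\]
By Lemmas~\ref{lm-key} and~\ref{lm-compare}, the right side is at least $\Phi_f(\hat u_N)$.

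Let now $d=1$. Since $p_x\le1/x$ and $\hat u_N\ge1/N$, the values of $\sigma_{\hat u_N}$ lie in $[0,Nk(0)]$, and so do the eigenvalues of $R_N$. On this interval, a continuous convex function is the uniform limit of its Bernstein polynomials. These are convex, and extending them linearly gives elements of $\cF_1$. This proves the last assertion.

\subsection*{Proof of Theorem~\ref{th-universal}}

(a) By concavity of $\tanh$ on $[0,\infty)$ and \eqref{eq-span}, $\limsup_N\hat u_N\le u_h$ pointwise. Hence $v_N=\max(\hat u_N,u_h)$ tends to $u_h$. Theorem~\ref{th-finite} and Lemma~\ref{lm-profile} give
\[
N^{-1}\tr f(R_N)\ \ge\ \Phi_f(v_N)\ \longrightarrow\ \Phi_f(u_h).
\]
For $T_n=nh$, the matrix $R_N$ is block Toeplitz with symbol $\sigma_h$. Let $(\lambda_j,x_j)$ be its eigenvalues and orthonormal eigenvectors, and let $\hat x_j(\omega)\in\mathbb C^d$ be the Fourier transform of the sequence of blocks of $x_j$. Then $\lambda_j=(2\pi)^{-1}\int_{-\pi}^\pi\hat x_j^*\sigma_h\hat x_j\,\rmd\omega$. Jensen's inequality gives $f(\lambda_j)\le(2\pi)^{-1}\int_{-\pi}^\pi\hat x_j^*f(\sigma_h)\hat x_j\,\rmd\omega$. Since $\sum_j\hat x_j\hat x_j^*=N1_d$, summing over $j$ yields $N^{-1}\tr f(R_N)\le\Phi_f(u_h)$.

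(b) By \eqref{eq-span}, the empirical distributions are tight and their limit points have mean at most $h$. Suppose that a subsequence converges to $\tau\ne\delta_h$. Along it, $\hat u_N\to u_\tau$ pointwise. Since $\tanh$ is strictly concave and strictly increasing, $u_\tau<u_h$ everywhere. Put $v=(u_\tau+u_h)/2$. Then $\max(\hat u_N,v)\to v$, so along the subsequence
\[
\liminf N^{-1}\tr f(R_N)\ \ge\ \Phi_f(v)\ >\ \Phi_f(u_h),
\]
a contradiction.

\subsection*{Proof of Theorem~\ref{th-tests}}

By the ergodic theorem, almost surely $\hat u_N(a)\to u_\tau(a)$ for all rational $a>0$. By monotonicity in $a$ and continuity of $u_\tau$, the convergence holds for all $a>0$. Also $0<u_\tau<u_h$. So \eqref{eq-order} and its strictness follow from Theorem~\ref{th-finite}, Proposition~\ref{prop-limit} and Lemma~\ref{lm-profile}.

Let $\nu^\reg$ be the measure $\nu$ for regular sampling. Theorem~\ref{th-universal}(a) gives
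\[
\int\log(y+\lambda)\,\nu^\reg(\rmd\lambda)=\langle\log\det(y1_d+\sigma_h)\rangle,\qquad y>0 .
\]
The derivative in $y$ is a Stieltjes transform, so this identifies $\nu^\reg$. We obtain $\int f\,\rmd\nu^\reg=\langle\tr f(\sigma_h)\rangle$ whenever either side is defined.

(a) Apply \eqref{eq-order} to $f(\lambda)=\gamma\lambda-\log(1+\gamma\lambda)$, which is strictly convex and belongs to $\cF_d$.

(b) We have $g(0)=g'(0)=0$ and $g''(\lambda)=(1-\lambda)/(1+\lambda)^3$. Hence $g-\lambda g'$, whose derivative is $-\lambda g''$, decreases on $(0,1)$ and increases to infinity on $(1,\infty)$. It has a single positive zero $\lambda_*>1$, at which $g(\lambda)/\lambda$ is maximal. Define
\[
\hat g(\lambda)=\begin{cases}\lambda\,g'(\lambda_*),&0\le\lambda\le\lambda_*,\\ g(\lambda),&\lambda\ge\lambda_* .\end{cases}
\]
Then $\hat g\ge g$, and $f(\lambda)=-\hat g(\gamma\lambda)$ belongs to $\cF_1$. The function $\sigma_h$ is strictly decreasing, so $\gamma\sigma_h>\lambda_*$ on $(0,\pi)$. As $f$ is strictly convex on $[\lambda_*/\gamma,\infty)$, we have $B_f(\sigma_\tau,\sigma_h)>0$ wherever $\sigma_\tau\ne\sigma_h$ in $(0,\pi)$. By \eqref{eq-order} and Lemma~\ref{lm-profile},
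\[
2\xin\ \le\ -\int f\,\rmd\nu\ \le\ -\Phi_f(u_\tau)\ <\ -\Phi_f(u_h)=\langle g(\gamma\sigma_h)\rangle=2\xin^\reg .
\]

For deterministic instants, let $\Lambda$ be the log likelihood ratio of noise against signal. Under the noise hypothesis its mean is $\frac12\tr g(\gamma R_N)$ and its variance is at most $N/2$; see \eqref{eq-llr}. For every real $x$, a change of measure gives
\[
\beta_N(\varepsilon)\ \ge\ \rme^{-x}\big(1-\varepsilon-\mathbb P[\Lambda>x]\big).
\]
Choose $x=\EE\Lambda+N^{2/3}$ and apply Chebyshev's inequality. This yields
\[
-\frac1N\log\beta_N(\varepsilon)\ \le\ -\frac1{2N}\tr f(R_N)+o(1),
\]
and Theorem~\ref{th-universal}(a) concludes.

(c) \emph{High SNR.} If $k(0)$ is invertible, then $\sigma_h\ge\sigma_h(\pi)>0$ and $\sigma_\tau\ge\sigma_\tau(\pi)>0$. Apply \eqref{eq-order} and Lemma~\ref{lm-profile}(a) to $-\log(y+\lambda)$ and let $y\downarrow0$. Monotone convergence and Fatou's lemma give
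\begin{equation}
\label{eq-log}
\int\log\lambda\,\nu(\rmd\lambda)\ \le\ \langle\log\det\sigma_h\rangle-\langle B_{-\log}(\sigma_\tau,\sigma_h)\rangle\ <\ \langle\log\det\sigma_h\rangle ,
\end{equation}
where the last quantity is finite and the first may be $-\infty$. With $y=1/\gamma$,
\[
2\xin-d\log\gamma+d=\int\Big[\log(y+\lambda)+\frac{y}{y+\lambda}\Big]\nu(\rmd\lambda).
\]
The integrand decreases to $\log\lambda$ as $y\downarrow0$. The same identity holds for regular sampling, so \eqref{eq-log} proves the claim.

\emph{Low SNR.} The functions $f_y(\lambda)=2y[\lambda-y\log(1+\lambda/y)]$ belong to $\cF_d$ and increase to $\lambda^2$ as $y\uparrow\infty$. So \eqref{eq-order} implies $\int\lambda^2\,\rmd\nu\ge\langle\tr\sigma_\tau^2\rangle$.

Let $k_\tau(n)$ be the Fourier coefficients of $\sigma_\tau$. By \eqref{eq-poisson} and $u_\tau<u_h$, we have $k_\tau(n)\ge k(nh)\ge0$, and $k_\tau(1)\ne k(h)$. Parseval's identity then gives $\langle\tr\sigma_\tau^2\rangle>\langle\tr\sigma_h^2\rangle$, the right side being finite by hypothesis. Finally, $0\le g(\lambda)\le\lambda^2/2$ and $g(\lambda)\sim\lambda^2/2$ at $0$. By Fatou's lemma,
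\[
\liminf_{\gamma\to0}\frac{4\xin}{\gamma^2}\ \ge\ \int\lambda^2\,\rmd\nu\ >\ \langle\tr\sigma_h^2\rangle\ \ge\ \sup_{\gamma>0}\frac{4\xin^\reg}{\gamma^2}.
\]

\subsection*{Proof of Theorem~\ref{th-concave}}

For every positive definite matrix $W$,
\[
\log\det(1_N+\gamma R_N)\ \le\ \tr[W(1_N+\gamma R_N)]-\log\det W-N,
\]
with equality at $W=(1_N+\gamma R_N)^{-1}$. By Lemma~\ref{lm-M} in Appendix~\ref{anx-technical}, this matrix has nonpositive off-diagonal entries. So the left side is the minimum of the right side over all positive definite $W$ with that sign pattern. The diagonal of $R_N$ is constant, and its other entries $k(I_{l+1}+\dots+I_n)$ are convex in the holding times. For each such $W$ the right side is therefore concave, and a minimum of concave functions is concave.

If $\tau\le_{\rm cx}\tau'$, replace the independent holding times of law $\tau$ by holding times of law $\tau'$, one at a time. No replacement increases $\EE\log\det(1_N+\gamma R_N)$. Divide by $N$ and let $N\to\infty$, using Proposition~\ref{prop-limit} and the bound $0\le N^{-1}\log\det(1_N+\gamma R_N)\le\gamma k(0)$. This shows that $\xis$ is at least as large under $\tau'$ as under $\tau$.

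\section{Particular Cases, Discussion}
\label{sec-discussion}

The two propositions of this section are proved in Appendix~\ref{anx-particular}.

\subsection*{Reversible state space models}

The signals of \cite{hmr} are $X(t)=CZ(t)$, where $Z$ is the stationary solution of
\begin{equation}
\label{eq-sde}
\rmd Z(t)=-AZ(t)\,\rmd t+B\,\rmd W(t),
\end{equation}
$W$ is a Brownian motion, $A$ is positive stable and $(A,B)$ is controllable.

\begin{proposition}
\label{prop-rev}
If $ABB^\T$ is symmetric and $C\ne0$, then Assumption~\ref{ass-cm} holds and $\sum_n\|k(nh)\|^2<\infty$.
\end{proposition}

The symmetry condition expresses the time reversibility of $Z$, and it always holds when the state is scalar. For these models, Theorem~\ref{th-tests}(a) shows that every irregular renewal scheme has a larger H0-Signal exponent than regular sampling with the same mean spacing. If $k(0)$ is invertible, Theorem~\ref{th-tests}(c) shows that the ranking in the H0-Noise test is reversed between low and high SNR.

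\subsection*{Scalar signals}

For $d=1$, apply \eqref{eq-order} to uniform approximations of the functions $(\lambda-y)_+$. It follows that $\nu^\reg\le_{\rm cx}\nu$. Thus regular sampling is extremal for every convex or concave spectral criterion at once. For example, it maximizes the mean square error $\int\lambda(1+\gamma\lambda)^{-1}\nu(\rmd\lambda)$ on the sampled values. At finite $N$, Theorem~\ref{th-finite} applied to $(\lambda-y)_+$ and $(y-\lambda)_+$ bounds the extreme eigenvalues:
\[
\lambda_{\max}(R_N)\ge\int\frac{m(\rmd a)}{\hat u_N(a)},\qquad
\lambda_{\min}(R_N)\le\int\hat u_N(a)\,m(\rmd a).
\]

Theorem~\ref{th-concave} ranks the three sampling models of \cite{hmr}. At equal means, a constant is smaller in the convex order than a geometric law on $\{S,2S,\dots\}$, which is in turn smaller than the exponential law \cite{ss}. Hence $\xis$ is nondecreasing from regular to Bernoulli to Poisson sampling.

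For the Ornstein-Uhlenbeck covariance $k(t)=\rme^{-a|t|}$, the quantity $N\hat u_N(a)$ is the sum of the entries of $R_N^{-1}$, which is familiar in design theory \cite{dmk}. The bounds are then elementary. Using $\langle\log(x^2\cos^2(\omega/2)+y^2\sin^2(\omega/2))\rangle=2\log((x+y)/2)$ for $x,y>0$, Theorem~\ref{th-tests}(a) becomes
\begin{equation}
\label{eq-ou}
\xis\ \ge\ \frac\gamma2-\log\frac{\sqrt{u^2+\gamma u}+\sqrt{1+\gamma u}}{1+u},\qquad u=\EE\tanh\frac{aI_1}{2},
\end{equation}
with equality for regular sampling. The condition of Theorem~\ref{th-tests}(b) becomes $\gamma\tanh(ah/2)\ge\lambda_*$.

\subsection*{Limits of the results}

The symmetry condition in Proposition~\ref{prop-rev} cannot simply be removed: without it, the conclusion can be reversed for every convex criterion.

\begin{proposition}
\label{prop-counter}
The covariance $k(t)=\rme^{-a|t|}\cos(2\pi t/h)$ arises from a model \eqref{eq-sde} with a two-dimensional state. For every strictly convex $f\in\cF_1$, holding times that alternate between $3h/4$ and $5h/4$ give a strictly smaller value of $\lim_NN^{-1}\tr f(R_N)$ than regular sampling with spacing $h$.
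\end{proposition}

Several questions remain open.
\begin{itemize}
\item The two-dimensional example simulated in \cite{hmr} is not reversible, so it is not covered.
\item Differentiable signals, such as those with a Gaussian covariance or a Mat\'ern covariance of smoothness above $1/2$, are not covered either. We expect Theorem~\ref{th-universal} to hold for scalar covariances that are completely monotone in $t^2$. Its quadratic case is the one-dimensional theorem of \cite{ck}.
\item We do not claim that the threshold $\lambda_*$ is the best possible, and we do not determine the best scheme for the H0-Noise test below it.
\end{itemize}

\section{Numerical Illustration}
\label{sec-numerical}

Take $k(t)=\rme^{-a|t|}$ with $ah=1$. Regular sampling gives $u=\tanh(1/2)\approx0.4621$. Under Poisson sampling, $\rme^{-aI_1}$ is uniform on $(0,1)$, so $u=2\log2-1\approx0.3863$. The table evaluates \eqref{eq-ou} at SNRs of about $-3$, $0$ and $3$ dB. No simulation is involved.

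\begin{center}
\begin{tabular}{c|c|c}
$\gamma$ & $\xis$, regular sampling & lower bound on $\xis$, Poisson sampling\\
\hline
$1/2$ & $0.0553$ & $0.0593$\\
$1$ & $0.1713$ & $0.1799$\\
$2$ & $0.4822$ & $0.4974$
\end{tabular}
\end{center}

In the H0-Noise test, regular sampling is optimal among all schemes of mean spacing $h$ as soon as $\gamma\ge\lambda_*/\tanh(1/2)\approx4.68$, or about $6.7$ dB.

\appendix

\subsection{A technical lemma}
\label{anx-technical}

The next lemma is an instance of the classical link between potentials and inverse $M$-matrices \cite{dms}.

\begin{lemma}
\label{lm-M}
If $d=1$, the off-diagonal entries of $(1_N+\gamma R_N)^{-1}$ are nonpositive.
\end{lemma}

\begin{IEEEproof}
By scaling and continuity, we may assume that $\gamma=1$, that the $T_n$ are distinct, and that $m=\sum_jm_j\delta_{a_j}$ is a finite sum. The spectral density of the signal is $F(\omega^2)$, where $F(z)=\sum_j2a_jm_j/(a_j^2+z)$. The function $F$ has a negative derivative away from its poles. Its zeros $-b_j^2$ are simple and lie one in each interval between consecutive poles. So $1/F$ has negative residues, and
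\[
\frac1{F(z)}=c_0+c_1z+\sum_j\frac{e_j\,z}{z+b_j^2},\qquad c_0,c_1,e_j,b_j>0 .
\]
The reproducing kernel Hilbert space of $k$ is thus the Sobolev space $H^1(\RR)$ with the norm
\[
\|\varphi\|^2=c_0\int\varphi^2+c_1\int\varphi'^2+\sum_j\frac{e_jb_j}{4}\iint(\varphi(x)-\varphi(y))^2\,\rme^{-b_j|x-y|}\,\rmd x\,\rmd y .
\]
Replacing $\varphi$ by $|\varphi|$ does not increase this norm. For $x\in\RR^N$, the number $x^\T R_N^{-1}x$ is the minimum of $\|\varphi\|^2$ subject to $\varphi(T_n)=x_n$ for all $n$. Hence it does not increase when the entries of $x$ are replaced by their absolute values. Taking for $x$ the difference of two coordinate vectors shows that $R_N^{-1}$ has nonpositive off-diagonal entries.

It follows that $1_N+R_N^{-1}=c1_N-P$, where $P$ is symmetric with nonnegative entries and spectral radius less than $c$. By the Neumann series, its inverse has nonnegative entries. We conclude with the identity $(1_N+R_N)^{-1}=1_N-(1_N+R_N^{-1})^{-1}$.
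\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop-limit}}
\label{anx-limit}

Put $b=\tr k(0)$. For $y\ge0$, the quantity $\tr(R_N-y)_+$ lies in $[0,Nb]$. It is superadditive under concatenation of samples, because deleting the off-diagonal blocks of a matrix does not increase a convex trace function \cite{bhatia}. By Kingman's subadditive ergodic theorem \cite{kingman}, $N^{-1}\tr(R_N-y)_+$ converges a.s.\ to a constant $L(y)$. The convergence holds for all $y$ simultaneously, since these functions of $y$ are $d$-Lipschitz.

We claim that $L(y)\to0$ as $y\to\infty$. Fix the instants and draw $a$ with law $m/b$. Given $a$, cut the set $\{1,\dots,N\}$ between $n-1$ and $n$ with probability $1-\rme^{-aI_n}$, independently for each $n$. Let $J_{nl}=1$ if $n$ and $l$ lie in the same block, and $J_{nl}=0$ otherwise. Then
\[
R_N=\EE[\,b\,J\otimes M_a],\qquad b\,\EE J_{nl}=\tr k(T_n-T_l).
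\]
A block of length $\ell$ contributes to $bJ\otimes M_a$ nonnegative eigenvalues whose sum is $b\ell$. For an integer $j\ge1$, its contribution to $\tr(bJ\otimes M_a-2bj)_+$ is therefore at most $b\ell$, and is zero unless $\ell>2j$. A block of length greater than $2j$ that contains $n$ also contains $n-j$ or $n+j$. By convexity,
\[
\tr(R_N-2bj)_+\ \le\ 2\sum_{n=1}^{N-j}\tr k(T_{n+j}-T_n).
\]
The ergodic theorem gives $L(2bj)\le2\,\EE\tr k(T_j)$. This tends to $0$, because $T_j\to\infty$ a.s.\ and $k$ vanishes at infinity.

The measures $N^{-1}\sum_i\delta_{\lambda_i(R_N)}$ have mass $d$ and first moment $b$, so they are tight. Any weak limit point $\nu$ satisfies $\int\min(\lambda,y)\,\nu(\rmd\lambda)=b-L(y)$ for all $y$. This determines $\nu$ and shows that its first moment is $b$. Weak convergence together with convergence of the first moments yields the first assertion. Also $\lambda_{\max}(R_N)\le y+\tr(R_N-y)_+$ for every $y$, so $\lambda_{\max}(R_N)=o(N)$ a.s.

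The law of the instants is the same under both hypotheses, so the likelihood ratio equals the conditional one given the instants. Let $\mu_i$ be the eigenvalues of $\gamma R_N$. Conditionally on the instants, the log likelihood ratio of the null against the alternative is distributed under the null as
\begin{equation}
\label{eq-llr}
\frac12\sum_i\Big[\log(1+\mu_i)-\frac{\mu_i}{1+\mu_i}z_i^2\Big]
\qquad\text{or}\qquad
\frac12\sum_i\big[\mu_iz_i^2-\log(1+\mu_i)\big],
\end{equation}
in the H0-Noise and H0-Signal tests respectively, where the $z_i$ are i.i.d.\ ${\cal N}(0,1)$. The conditional variances are at most $Nd/2$ and $\frac12\gamma^2Nb\,\lambda_{\max}(R_N)$. Both are $o(N^2)$ a.s. The conditional means, divided by $N$, converge a.s.\ to the stated values of $\xin$ and $\xis$. Chebyshev's inequality and Theorem~\ref{th-stein} complete the proof.

\subsection{Proofs for Section~\ref{sec-discussion}}
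\label{anx-particular}

\subsubsection{Proof of Proposition~\ref{prop-rev}}
The covariance $Q$ of $Z(0)$ is the unique solution of $AQ+QA^\T=BB^\T$, and $Q>0$ by controllability. If $ABB^\T$ is symmetric, then $\frac12A^{-1}BB^\T$ solves this equation. So $AQ=\frac12BB^\T$ is symmetric, and so is $Q^{-1/2}AQ^{1/2}$. Write the latter matrix as $\sum_ja_jE_j$, with orthogonal projections $E_j$. The $a_j$ are the eigenvalues of $A$, hence positive. For $t\ge0$,
\[
k(t)=C\rme^{-tA}QC^\T=\sum_j\rme^{-a_jt}\,CQ^{1/2}E_jQ^{1/2}C^\T .
\]
This matrix is symmetric, so $k(-t)=k(t)$. The sum has the form \eqref{eq-cm}, is nonzero, and decays exponentially.

\subsubsection{Proof of Proposition~\ref{prop-counter}}
The covariance is realized by
\[
A=\begin{bmatrix}a&2\pi/h\\-2\pi/h&a\end{bmatrix},\qquad B=\sqrt{2a}\,1_2,\qquad C=\begin{bmatrix}1&0\end{bmatrix}.
\]
Under regular sampling, $R_N$ is the matrix of the covariance $\rme^{-a|t|}$ sampled with spacing $h$. Under alternating holding times, $\cos(2\pi(T_n-T_l)/h)$ equals $0$ when $n-l$ is odd and $1$ when $n-l$ is even. After a permutation, $R_N$ is then the direct sum of two matrices of the covariance $\rme^{-a|t|}$ sampled with spacing $2h$. Apply Theorem~\ref{th-universal}(a) to that covariance. The two limits are $\Phi_f(u_h)$ and $\Phi_f(u_{2h})$, and the second is strictly smaller by Lemma~\ref{lm-profile}(b).

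\end{document}
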